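\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Scaling Law, Heat-Transport Bound, and Sampling Bias of the Karhunen-Lo\`eve Dimension in Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Karhunen-Lo\`eve decomposition (KLD) dimension of any homogeneous, short-ranged pattern is extensive, and that one frozen image drifting through the cell obeys the same scaling law as a chaotic state. From the Boussinesq equations we derive an extensive upper bound for all Rayleigh and Prandtl numbers. Near onset it limits the number of modes per unit area to $c_f[\epsilon-g(\Nu-1)]^{1/2}$, with a constant that is optimal for stress-free plates, and it gives $\xi_{\rm KLD}\ge0.56\,\epsilon^{-1/4}d$ for rigid plates. We also find the least bias that a finite number of images can cause. It is comparable to the radial nonuniformity reported for spiral-defect chaos.
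\end{abstract}

\maketitle

A large driven system is called extensively chaotic when the fractal dimension of its attractor grows in proportion to its size~\cite{CH}. Since this dimension is hard to obtain from images, Zoldi and Greenside proposed using the number $D_{\rm KLD}$ of Karhunen-Lo\`eve modes of a subsystem, and the length $\xi_{\rm KLD}$ defined by its density~\cite{ZG}. Zoldi, Liu, Bajaj, Greenside, and Ahlers applied the idea to spiral-defect chaos (SDC) in Rayleigh-B\'enard convection~\cite{Z}. They found linear growth with area for squares of side $4d$ to $13d$, where $d$ is the fluid depth, and took this as evidence of extensive chaos. They also found that $\xi_{\rm KLD}$ and the two-point length $\xi_2$ vary differently with Rayleigh number, and that $\xi_{\rm KLD}$ rises by 10\% from the center of the cell outward. Later experiments confirmed the scaling~\cite{KMS}, and simulations showed that the Lyapunov dimension is extensive too~\cite{Lyap}. Duggleby and Paul found that $D_{\rm KLD}$ converges slowly with the length of the record and extrapolated it by empirical fits~\cite{DP}. These results are all measurements or simulations. We know of no derivation of the size of $\xi_{\rm KLD}$ from the equations of motion.

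In this paper, we prove a theorem for each of the three findings of Ref.~\cite{Z}. Theorem~1 gives the limit of $D_{\rm KLD}$ per unit area for any ratio of area to record length. It shows that a periodic orbit has the same limit, so the scaling does not imply chaos. Theorem~2, our central result, bounds the mode density of every statistically homogeneous solution of the Boussinesq equations, at any Prandtl number $\sigma$ and aspect ratio. Near onset the bound is set by the deficit of the heat transport, and mixtures of steady rolls show that it is sharp for stress-free plates. Theorem~3 shows that a finite record always makes $\xi_{\rm KLD}$ grow with subsystem size, and bounds this growth from below for all spectra. We report no new data, and we do not prove that SDC is extensively chaotic.

We model an image as a homogeneous random field $\psi$ on the pixel lattice $\mathbb Z^2$, with zero mean and unit variance. A field has \emph{finite range} if its values on sets farther apart than some fixed distance are independent. We call $\psi$ \emph{short-ranged} if it is a mean-square limit of bounded fields of finite range, each jointly homogeneous with $\psi$. This class contains every homogeneous local or nonlocal function of independent identically distributed variables that has finite variance. No Gaussian statistics or rate of decay is assumed. The spectral measure of such a field has a density, the structure factor $S(\mathbf k)$. The images of Ref.~\cite{Z} were taken many correlation times apart, and we idealize them as independent.

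To define the KLD, let $A$ be the $T\times N$ matrix whose rows are $T$ images of a window of $N$ pixels, with the time average removed. Then $D_{\rm KLD}$ is the least number of eigenvalues of $A^{\mathsf T}A/T$ that carry a fraction $f\in(0,1)$ of their sum. We write $D_\infty$ for the same number computed from the true covariance matrix $\Sigma$. The length $\xi_{\rm KLD}$ is the inverse square root of the number of modes per unit area.

Let $H$ be the distribution of $S(\mathbf k)$ for $\mathbf k$ uniform in the Brillouin zone. By Szeg\H{o}'s theorem, the eigenvalue distribution of $\Sigma$ tends to $H$ for large squares~\cite{Szego}. If the rows of $A$ are independent and Gaussian and $N/T\to y>0$, the eigenvalue distribution of $A^{\mathsf T}A/T$ tends to the law $\nu_y$ whose Stieltjes transform $m(\zeta)=\int d\nu_y(\lambda)/(\lambda-\zeta)$ solves~\cite{MP}
\begin{equation}
m=\int\frac{dH(s)}{s(1-y-y\zeta m)-\zeta}.
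\label{mp}
\end{equation}
This law has the same mean as $H$, and we set $\nu_0=H$. Let $C_y(p)$ be the share of the mean carried by the top fraction $p$ of $\nu_y$, and define $\delta(y)>0$ by $C_y(\delta(y))=f$.

We begin with the extensive scaling.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $\psi$ be short-ranged and let the window be a square of $N=\ell^2$ pixels. Let $\ell\to\infty$ and $N/T\to y\in[0,\infty)$. Suppose that the rows of $A$ are either}

(a) \emph{independent copies of $\psi$, or}

(b) \emph{windows at independent uniform positions in a single $L\times L$ image, continued periodically, where $L/\ell\to\infty$.}

\noindent\emph{In both cases $D_{\rm KLD}/N\to\delta(y)$ in probability.}

\medskip
Case (a) is a two-dimensional form of known results on covariance matrices with independent rows~\cite{rows}. The new case is (b), in which the rows overlap heavily. Its proof uses Lindeberg's replacement method~\cite{Chat}.

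\medskip\noindent\emph{Proof.} It suffices to show that the eigenvalue distribution tends to $\nu_y$ together with its mean, because $C_y$ increases strictly wherever it is below one. Equivalently, the ordered singular values of $A/\sqrt T$, viewed as a step function, must converge in $L^2(0,1)$. By Mirsky's inequality~\cite{MO}, replacing $A$ by $A'$ moves this function by at most $\|A-A'\|/\sqrt{NT}$, where $\|\cdot\|$ is the Frobenius norm. Applied to Gaussian matrices, this also shows that $\nu_y$ depends continuously on $S\in L^1$. We may therefore take $\psi$ bounded and of finite range, and we may redraw $o(T)$ rows. By the law of large numbers, the mean eigenvalue converges and the subtracted time average is negligible. Below, $c$ denotes constants that depend only on $\psi$.

Let $v_s\in\mathbb R^N$ be the window at position $s$. For every $N\times N$ matrix $B$,
\begin{equation}
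\mathrm{Var}(v_s^{\mathsf T}Bv_{s'})\le c\|B\|^2,\qquad
\sum_s(\E\,v_s^{\mathsf T}Bv_0)^2\le cN\|B\|^2 .
\label{mom}
\end{equation}
The first bound holds because each product $\psi(x)\psi(x')$ is correlated with only boundedly many such products. Indeed, their covariance is a sum of two products of pair correlations and a fourth cumulant. For the second, $\E\,v_s^{\mathsf T}Bv_0$ is the convolution of the summable correlation function with the sums $\beta_h=\sum_{x-x'=h}B_{xx'}$, and $\sum_h\beta_h^2\le N\|B\|^2$.

We now split the rows into independent groups. In case (a) each row is a group. In case (b), choose $b$ with $\ell\ll b\ll L$. Cover all but a vanishing fraction of the positions by $b\times b$ squares, spaced so that windows from different squares are independent and no window crosses the edge of the image. Redraw the remaining positions uniformly inside these squares. Let $T_i$ be the number of rows in square $i$. The number of squares diverges, so $\E\sum_iT_i^2=o(T^2)$.

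Suppose first that $y=0$. Each entry of $A^{\mathsf T}A/T$ has the corresponding entry of $\Sigma$ as its mean. Its variance is at most $c(T^{-1}+L^{-2})$, with the second term absent in case (a). Hence $N^{-1}\E\|A^{\mathsf T}A/T-\Sigma\|^2\to0$, and Mirsky's inequality and Szeg\H{o}'s theorem give the claim.

Suppose now that $y>0$, and condition on the $T_i$. The groups $X_i$, which are $T_i\times N$ matrices, are then independent. The difference of two positions in one square takes any given value with probability at most $b^{-2}\le N^{-1}$. So for symmetric $B$ with $0\le B\le I$, Eq.~(\ref{mom}) gives
\begin{equation}
\E\|X_iBX_i^{\mathsf T}-\tr(B\Sigma)I\|^2\le cNT_i^2 .
\label{grp}
\end{equation}
The same bound holds for $T_i$ independent Gaussian rows with covariance $\Sigma$.

Fix $a>0$, put $F=N^{-1}\log\det(aI+A^{\mathsf T}A/T)$, and replace the groups by Gaussian ones, one at a time. Let $M$ be the matrix inside the determinant with group $i$ omitted, and let $B=aM^{-1}$. Then $B$ is independent of $X_i$, $0\le B\le I$, and
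\[
NF=\log\det M+\log\det\left(I+X_iBX_i^{\mathsf T}/aT\right).
\]
On positive matrices, $\log\det(I+\cdot)$ is 1-Lipschitz in the trace norm, which here is at most $\sqrt{T_i}$ times the Frobenius norm. By Eq.~(\ref{grp}), all the replacements together change $\E F$ by at most
\[
\frac{c\sqrt N}{aNT}\sum_iT_i^{3/2}\le\frac{c\sqrt N}{aNT}\Big(T\sum_iT_i^2\Big)^{1/2}\to0 .
\]
Redrawing group $i$ changes $F$ by at most $cT_i/aT$, so the Efron-Stein inequality gives $\mathrm{Var}\,F\to0$. Thus $F\to\int\log(a+\lambda)\,d\nu_y$ in probability for every $a>0$. These integrals determine $\nu_y$. \hfill$\square$

\medskip
Now let a frozen $L\times L$ image drift through a periodic cell, by one pixel horizontally at each step and by one pixel vertically at every $L$th step. The motion is a periodic orbit, with zero fractal dimension and zero entropy. It visits every translate of the image, so frames taken at random times are exactly case (b). They give the same $\xi_{\rm KLD}$ as the chaotic state from which the image was taken, for every $f$ and $y$. Reference~\cite{ZG} noted that a limit cycle can have a large KLD dimension, and Ref.~\cite{DP} computed the dimension of a rotated snapshot. Theorem~1 shows that the whole scaling law is reproduced. It also shows that one large image can replace thousands of independent ones.

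For an infinite record there is a lower bound valid for windows of every size and shape. It is a form of Berezin's inequality~\cite{Ber}. Let $\mu$ be the normalized spectral measure of a homogeneous field, and let $e_1,\dots,e_n$ be orthonormal on a window of area $|\Lambda|$. The function $\rho=|\Lambda|^{-1}\sum_i|\hat e_i|^2$ is at most one, by Bessel's inequality, and has integral $(2\pi)^2n/|\Lambda|$. The share of the variance captured by these modes is therefore
\begin{equation}
\int\rho\,d\mu\le\sup\{\mu(E):\ |E|\le(2\pi)^2n/|\Lambda|\}.
\label{ber}
\end{equation}
For a field with several components the share is at most $\int\min(\rho,1)\,d\mu$, and the same bound holds. In particular $D_\infty\ge\delta(0)N$, where $(2\pi)^2\delta(0)$ is the smallest area in $\mathbf k$-space that holds a fraction $f$ of the structure factor. Thus $\xi_{\rm KLD}$ is a functional of the same spectrum as $\xi_2$, and can differ from it only through the line shape and the sampling.

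We turn next to the dependence on the Rayleigh number $\Ra$. Images are now continuous, and we use the depth, the vertical diffusion time, and the applied temperature difference as units. The plates at $z=0,1$ are isothermal and either both rigid or both stress-free. Let $\mathbf u$ be the velocity, $w$ its vertical component, and $\theta$ the departure from the conduction profile. A bar denotes the expectation at height $z$, and $\langle\cdot\rangle$ denotes its integral over $z$. Put $j(z)=\overline{w\theta}$ and $J=\langle w\theta\rangle=\Nu-1$, where $\Nu$ is the Nusselt number.

By a \emph{state} we mean a horizontally homogeneous random field $(\mathbf u,\theta)$ that is incompressible, meets the boundary conditions, and obeys Howard's relations~\cite{Howard}
\begin{equation}
\langle|\nabla\mathbf u|^2\rangle\le\Ra\,J,\qquad
\langle|\nabla\theta|^2\rangle\le J,\qquad
d\bar\theta/dz=j-J .
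\label{how}
\end{equation}
Averaging any Leray-Hopf weak solution in a periodic cell over translations and long times gives a state, whatever $\sigma$ and the aspect ratio. No regularity is assumed.

Let $K\theta$ be the vertical velocity of the Stokes flow driven by the buoyancy $\theta\hat{\mathbf z}$. The operator $\cL=\nabla^2+\Ra\,K$ is self-adjoint and does not involve $\sigma$. At horizontal wavenumber $k$ it has eigenvalues $\lambda_1(k)\ge\lambda_2(k)\ge\cdots$. Let $\lambda_{\max}$ be the largest of all these, and let
\[
\mathcal N(s)=(2\pi)^{-2}\sum_n\big|\{\mathbf k:\lambda_n(k)\ge-s\}\big|,
\]
which is finite. We use the classical facts about onset~\cite{linear}. With $\epsilon=\Ra/\Ra_c-1$ and $q=k-k_c$,
\begin{equation}
\lambda_1=\gamma(\epsilon-\xi_0^2q^2)+O(\epsilon^2+\epsilon|q|+|q|^3).
\label{lam}
\end{equation}
At $\epsilon=0$ the rest of the spectrum, away from the point $n=1$, $q=0$, is bounded above by a negative constant. For rigid plates $k_c=3.117$ and $\xi_0^2=0.148$. Let $\theta_c(z)>0$ be the critical eigenfunction, with $\int\theta_c^2\,dz=1$, and let $w_c=\Ra_cK\theta_c$. Then $\gamma=\int w_c\theta_c\,dz$, and we define
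\[
g=\int_0^1(w_c\theta_c/\gamma-1)^2\,dz>0,\qquad
c_f=\frac{2k_c}{3\pi\xi_0\sqrt{1-f}} .
\]

We also use the existence of steady rolls~\cite{SLB}. For $Q=\xi_0q/\sqrt\epsilon$ in a compact subset of $(-1,1)$, they have $J=\epsilon(1-Q^2)/g_r+o(\epsilon)$ and a variance proportional to $J$ at leading order. For stress-free plates $g_r=g=1/2$. For rigid plates $g_r=0.699-0.0047/\sigma+0.0083/\sigma^2$.

\medskip\noindent\textbf{Theorem 2.} \emph{Consider a square window of side $\ell$. The error terms in} (i) \emph{and} (ii) \emph{are uniform over all states.}

(i) \emph{For every $\Ra>\Ra_c$, the three-dimensional temperature field obeys, as $\ell\to\infty$,}
\begin{equation}
D_\infty/\ell^2\le\mathcal N\!\left(f\lambda_{\max}/(1-f)\right)+o(1).
\label{all}
\end{equation}

(ii) \emph{As $\epsilon\to0$ and $\ell\sqrt\epsilon\to\infty$, the depth-averaged temperature obeys}
\begin{equation}
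D_\infty/\ell^2\le c_f\,[\epsilon-g(\Nu-1)]_+^{1/2}+o(\epsilon^{1/2}).
\label{main}
\end{equation}

(iii) \emph{Let $f\ge2/3$ and $\eta>0$. For small $\epsilon$ there are mixtures of steady rolls for which $\epsilon-g_r(\Nu-1)$ is asymptotic to a positive multiple of $\epsilon$ and the depth-averaged temperature obeys, for every $\ell$,}
\[
D_\infty/\ell^2\ge(c_f-\eta)\,[\epsilon-g_r(\Nu-1)]^{1/2}.
\]
\emph{Hence the order $\epsilon^{1/2}$ in Eq.~(\ref{main}) is attained for both kinds of plates, and $c_f$ cannot be lowered for stress-free plates.}

\medskip
That dissipation limits the decay of KLD eigenvalues is known~\cite{FMS}, as is the loss of heat transport in distorted patterns within the amplitude equation~\cite{Cross82}. Theorem~2 links the two quantitatively for the full equations.

\medskip\noindent\emph{Proof.} Put $\vartheta=\theta-\bar\theta$ and $V=\langle\vartheta^2\rangle$, which we may assume positive. Incompressibility gives $\bar w=0$, so $j=\overline{w\vartheta}$. Let $\mathbf U$ be the Stokes flow driven by $\vartheta\hat{\mathbf z}$, defined for each wavevector. Testing the Stokes equation with $\mathbf U$ and with $\mathbf u$ gives $\langle|\nabla\mathbf U|^2\rangle=\langle\vartheta K\vartheta\rangle$ and $\langle\nabla\mathbf u:\nabla\mathbf U\rangle=J$. The first relation in Eq.~(\ref{how}) then gives
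\[
\langle|\nabla(\mathbf u-\Ra\,\mathbf U)|^2\rangle\le\Ra\,(\Ra\langle\vartheta K\vartheta\rangle-J).
\]
The other two give $\langle|\nabla\vartheta|^2\rangle\le J-\int(j-J)^2dz$. Together,
\begin{equation}
\langle\vartheta\cL\vartheta\rangle\ge\Ra^{-1}\langle|\nabla(\mathbf u-\Ra\,\mathbf U)|^2\rangle+\int_0^1(j-J)^2dz\ge0 .
\label{key}
\end{equation}

To bound $D_\infty$ it suffices to exhibit modes that capture more than a fraction $f$. We use the Fourier modes of the window, with wavevectors $\boldsymbol\kappa\in(2\pi/\ell)\mathbb Z^2$. Variance at wavevector $\mathbf k$ is shared among them with the Fej\'er weights $\prod_{i=1,2}\mathrm{sinc}^2[\ell(\kappa_i-k_i)/2]$. These weights sum to one, and those with $|\boldsymbol\kappa-\mathbf k|>h$ sum to $O(1/h\ell)$.

For (i), take $s>f\lambda_{\max}/(1-f)$. By Eq.~(\ref{key}), the share of $V$ in eigenmodes with eigenvalue below $-s$ is at most $\lambda_{\max}/(\lambda_{\max}+s)<1-f$. Let $P_s(k)$ project onto the vertical eigenfunctions with eigenvalue at least $-s$. It vanishes for large $k$. Since $\cL$ varies continuously with $k$, for each $\eta>0$ the operator $[1-P_{s+\eta}(\kappa)]P_s(k)$ tends to zero in norm, uniformly, as $|\boldsymbol\kappa-\mathbf k|\to0$. So for large $\ell$ the modes $e^{i\boldsymbol\kappa\cdot\mathbf x}\phi(z)$, with $\phi$ in the range of $P_{s+\eta}(\kappa)$, capture more than $f$. Their number is at most $\ell^2[\mathcal N(s+\eta)+o(1)]$. Since $\mathcal N$ is right-continuous, Eq.~(\ref{all}) follows.

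For (ii), consider any sequence of states with $\epsilon\to0$ and $\ell\sqrt\epsilon\to\infty$. Write $\vartheta=\vartheta_1+\vartheta_2$, where $\vartheta_1$ is the part in the first vertical eigenfunction with $|q|\le\epsilon^{1/4}$. By Eq.~(\ref{lam}), $\cL\le O(\epsilon)$ on $\vartheta_1$, while on $\vartheta_2$ it is below a negative multiple of $\epsilon^{1/2}$. Equation~(\ref{key}) and Poincar\'e's inequality therefore give
\[
\langle\vartheta_2^2\rangle=O(\epsilon^{1/2}V),\qquad
\langle(w-\Ra\,K\vartheta)^2\rangle=O(\epsilon V).
\]
It follows that $j/V\to w_c\theta_c$ in $L^1(0,1)$, and hence $J/V\to\gamma$. The $L^2$ norm is lower semicontinuous under $L^1$ convergence, so $\int(j-J)^2dz\ge[g-o(1)]J^2$.

Let $\mu_1$ be the distribution of $q$ weighted by the variance of $\vartheta_1$. Insert the last bound in Eq.~(\ref{key}), drop the negative term $\langle\vartheta_2\cL\vartheta_2\rangle$, use Eq.~(\ref{lam}), and divide by $J$. The result is
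\begin{equation}
gJ+\xi_0^2\int q^2\,d\mu_1\le\epsilon+o(\epsilon).
\label{width}
\end{equation}
The depth average of the first eigenfunction tends to $\int\theta_c\,dz>0$, uniformly for $|q|\le\epsilon^{1/4}$. So the distribution of $q$ in the depth-averaged image differs from $\mu_1$ by $o(1)$ in total variation.

Pass to a subsequence along which $1-gJ/\epsilon\to\Delta$ and the distribution of $Q=\xi_0q/\sqrt\epsilon$ converges to a law $\mu_*$. By Eq.~(\ref{width}), the second moment of $\mu_*$ is at most $\Delta$. Because $\ell\sqrt\epsilon\to\infty$, the distribution of $\xi_0(\kappa-k_c)/\sqrt\epsilon$ over the window modes also tends to $\mu_*$.

Rearrange $\mu_*$ into a symmetric decreasing law, placing its singular part at the origin. This does not increase the second moment. The new mass of $[-r,r]$ is the supremum of $\mu_*(E)$ over sets of length $2r$. Gauss's inequality~\cite{Gauss} says that a law with its mode at zero and second moment at most $\Delta$ has mass at most $4\Delta/9r^2$ outside $[-r,r]$. Hence for any $\eta>0$ there is a finite union $E$ of bounded open intervals with
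\[
\mu_*(E)>f,\qquad |E|\le\frac43\sqrt{\frac{\Delta}{1-f}}+\eta .
\]
The window modes with $\xi_0(\kappa-k_c)/\sqrt\epsilon\in E$ eventually capture more than $f$. They fill annuli much wider than the lattice spacing, so their number is $[1+o(1)]\,\ell^2k_c|E|\sqrt\epsilon/2\pi\xi_0$. This proves Eq.~(\ref{main}).

For (iii), fix a small $h>0$. Let $\mu_*$ have an atom of mass $3f-2$ at $Q=0$, with the remaining mass $3(1-f)$ uniform on $[-h,h]$. Choose a roll with uniform orientation and phase, and with $Q$ distributed in proportion to $d\mu_*/(1-Q^2)$. The relations (\ref{how}) are linear in the distribution, so this mixture is a state. Its variance is distributed in $Q$ according to $\mu_*$, up to $o(1)$, and
\[
1-\frac{g_rJ}{\epsilon}\to1-\Big[\int\frac{d\mu_*}{1-Q^2}\Big]^{-1}=(1-f)h^2+O(h^4).
\]
To capture a fraction $f$, a set of wavevectors must include two thirds of the uniform part, which takes a length $4h/3$ in $Q$. Equation~(\ref{ber}) now gives
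\[
D_\infty/\ell^2\ge[1-o(1)]\,\frac{2k_ch\sqrt\epsilon}{3\pi\xi_0}=[1-o(1)]\,c_f\sqrt{(1-f)h^2\epsilon}.
\]
Taking $h$ small completes the proof. \hfill$\square$

\medskip
Equations~(\ref{ber}) and (\ref{all}) show that every state whose spectral measure has a density is extensive, with $D_\infty/\ell^2$ bounded above and below. Equation~(\ref{main}) adds that a positive density of modes must be paid for in heat transport.

For rigid plates and $f=0.7$ we have $c_f=3.14$. To leading order near onset, every state therefore has
\begin{equation}
\xi_{\rm KLD}\ge0.56\,\epsilon^{-1/4}d .
\label{xi}
\end{equation}
Repeating the proof of (iii) with $\mu_*$ uniform on $[-h,h]$ and $h\to1$ gives states with $D_\infty/\ell^2$ at least as large as about $fk_c\sqrt\epsilon/\pi\xi_0$. So the shortest KLD length that the equations allow lies between $0.56$ and $0.75$ times $\epsilon^{-1/4}d$.

Table~\ref{tab} rescales the lengths published in Ref.~\cite{Z}. All of them satisfy Eq.~(\ref{xi}). The four with $\epsilon\le0.88$ follow $0.72\,\epsilon^{-1/4}d$ to about 2\%. Those experiments used shadowgraphs and were not close to onset, so the agreement is suggestive and is not a test of the theorem. We do not explain the larger values at $\epsilon=0.93$ and $1.80$.

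Finally, we consider the comparison of subsystems of different sizes at a fixed number of images. The proof of Theorem~1(a) used the shape of the window only to identify $H$. So the densities $\delta(y)$ describe windows of any shape whose covariance spectra converge, with their means, to a law $H$.

Take a uniformly random projection of rank $n$ in $\mathbb R^{T_1}$, and keep its upper left $T_2\times T_2$ block. Let $n/T_2\to\alpha$ and $T_2/T_1\to\tau$. We denote by $W_{\alpha,\tau}(p)$ the limiting share of the trace of this block carried by its $pn$ largest eigenvalues, so that $W_{\alpha,\tau}(p)=1$ for $p\ge1$. For $\alpha\le1$ and $\alpha\tau\le1-\tau$, the nonzero eigenvalues, scaled to unit mean, have Wachter's density~\cite{Wachter}
\begin{equation}
\frac{\sqrt{(v_+-v)(v-v_-)}}{2\pi\alpha v(1-\tau v)},\qquad
v_\pm=\left[\sqrt{1-\alpha\tau}\pm\sqrt{\alpha(1-\tau)}\right]^2 .
\label{wach}
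\end{equation}
The limit $\tau=0$ is the Marchenko-Pastur law with ratio $\alpha$.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $H$ be any law on $[0,\infty)$ with unit mean, and let $0\le y_1<y_2$. Put $\tau=y_1/y_2$, $\alpha=\delta(y_1)y_2$, and $p=\delta(y_2)/\delta(y_1)$. Then}
\begin{equation}
(f-\alpha\tau)\,[1-W_{\alpha,\tau}(p)]\ge(1-f)\,\alpha\,(p-\tau).
\label{bias}
\end{equation}
\emph{In particular $p<1$, so $\delta(y)$ decreases strictly. For $y_1=0$ the inequality is sharp for every $\alpha>0$.}

\medskip
It is well known that sample eigenvalues overstate the explained variance~\cite{LW}. Equation~(\ref{bias}) gives a minimum size for the effect in terms of mode counts alone.

\medskip\noindent\emph{Proof.} Let $y_1>0$; the case $y_1=0$ follows by continuity. We may use Gaussian rows. Let $Y=AA^{\mathsf T}$ be the Gram matrix of $T_1\sim N/y_1$ rows. Its upper left block of size $T_2\sim\tau T_1$ is the Gram matrix of the shorter record. Put $n_i=\lfloor\delta(y_i)N\rfloor$.

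The law of $Y$ is invariant under $Y\to OYO^{\mathsf T}$, with $O$ a uniformly random orthogonal matrix. Fix the eigenvalues of $Y$, and average over $O$ the sum of the $n_2$ largest eigenvalues of the block. The result is a convex and symmetric function of the eigenvalues of $Y$. It therefore cannot increase when we replace the top $n_1$ eigenvalues by their mean and the other $T_1-n_1$ by theirs~\cite{MO}. After this replacement, $OYO^{\mathsf T}/\tr\,Y$ becomes
\[
\frac{1-f'}{T_1-n_1}\,I+\left(\frac{f'}{n_1}-\frac{1-f'}{T_1-n_1}\right)P .
\]
Here $P$ is a uniformly random projection of rank $n_1$, and $f'\to f$ is the share of the top $n_1$ eigenvalues. The coefficient of $P$ is nonnegative, which gives $\alpha\tau\le f$.

Now divide by $\tau$, the limiting share of the trace that lies in the block. Before the replacement, the top $n_2$ eigenvalues of the block give $f$ in the limit. Since $n_1/T_1\to\alpha\tau$ and $n_2/T_2\to\alpha p$, we obtain
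\[
f\ge\frac{(1-f)\,\alpha p}{1-\alpha\tau}+\frac{f-\alpha\tau}{1-\alpha\tau}\,W_{\alpha,\tau}(p).
\]
This rearranges to Eq.~(\ref{bias}). If $p\ge1$, the left side of Eq.~(\ref{bias}) vanishes and the right side is positive, so $p<1$.

For sharpness, let a fraction $\beta<f$ of the modes share the variance $f$ equally, and let the others share $1-f$ equally. A two-valued structure factor does this, and $\delta(0)=\beta$. Put $y_2=\alpha/\beta$ and let $\beta\to0$. The strong modes contribute to $Y$ a Wishart matrix with $\alpha T$ degrees of freedom. The contribution of the weak modes tends to a multiple of the identity. So the top $p\alpha T$ eigenvalues carry the share $fW_{\alpha,0}(p)+(1-f)\alpha p$. Setting this equal to $f$ gives equality in Eq.~(\ref{bias}). \hfill$\square$

\medskip
The left side of Eq.~(\ref{bias}) decreases with $p$ and the right side increases, so $p$ is at most the root of the corresponding equation. For example, take $\tau=0$, $f=0.7$, and a window with $D_{\rm KLD}/T=\alpha p=0.2$. Integrating Eq.~(\ref{wach}) gives $p\le0.79$. At least 21\% of the modes are then missed, whatever the spectrum. Departures from linear growth in large windows thus occur even when the images are exactly independent and stationary.

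The radial study in Ref.~\cite{Z} used $T=2500$ images at $\epsilon=0.79$ and annuli of width $d$. The annuli starting at $8d$ and $45d$ have areas $17\pi d^2$ and $91\pi d^2$, so $\tau=0.187$. Taking the tabulated $\xi_{\rm KLD}=0.75d$ for the inner annulus gives $\alpha=0.203$. The two sides of Eq.~(\ref{bias}) then meet at $p=0.86$, where both are $0.041$. A perfectly homogeneous state would show a rise in $\xi_{\rm KLD}$ of at least $p^{-1/2}-1\approx8\%$. The reported rise is 10\%.

This last figure is an estimate and not a theorem. It applies a large-window limit, neglects the curvature of the annuli, and uses a ratio in place of a fitted slope. Reference~\cite{Z} also saw a nonuniform variance, and we do not claim that the cell was uniform. The estimate does show that the rise in $\xi_{\rm KLD}$ is not by itself evidence of nonuniformity. Comparing sectors of equal area would remove the bias from the comparison.

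In summary, the extensivity of the KLD dimension follows from short-range spatial disorder, and its density is fixed by the structure factor and the ratio $N/T$. The same law holds for a drifting frozen image, so evidence for extensive chaos has to come from dynamical quantities such as Lyapunov exponents. The Boussinesq equations bound the density at every Rayleigh and Prandtl number. Near onset the largest possible density is of order $\epsilon^{1/2}$ and is limited by the deficit in heat transport, a relation that simultaneous measurements of $\Nu$ and $\xi_{\rm KLD}$ could test. The optimal constant for rigid plates remains open, as does a proof that SDC is extensively chaotic.

\begin{table}[h]
\caption{KLD lengths for $f=0.7$ published in Ref.~\cite{Z} for cells of aspect ratio $\Gamma$, and the same lengths rescaled. Near onset, Eq.~(\ref{xi}) requires the last column to be at least $0.56$.}
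\label{tab}
\begin{tabular}{cccc}
\hline
$\Gamma$ & $\epsilon$ & $\xi_{\rm KLD}/d$ & $\epsilon^{1/4}\xi_{\rm KLD}/d$\\
\hline
109 & 0.52 & 0.84 & 0.71\\
109 & 0.67 & 0.81 & 0.73\\
109 & 0.79 & 0.75 & 0.71\\
109 & 0.88 & 0.74 & 0.72\\
109 & 0.93 & 0.90 & 0.88\\
29 & 1.80 & 1.47 & 1.70\\
\hline
\end{tabular}
\end{table}

\end{document}
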